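# A short proof of the discrete-to-continuum theorem for multi-body lattice energies with bulk and surface terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bach, Braides and Cicalese proved that long-range multi-body lattice energies satisfying six hypotheses Γ-converge, along subsequences, to free-discontinuity functionals. We give a short proof based on one estimate: a dyadic telescoping sum bounds the multi-body energy by a nearest-neighbour energy. The proof also shows that their "controlled non-convexity" hypothesis is unnecessary. We then give a short proof of their homogenization theorem.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$ be bounded, open and Lipschitz, and let $p>1$. Function spaces consist of $\mathbb R^d$-valued maps. Put
$$Z_\varepsilon(A)=A\cap\varepsilon\mathbb Z^n,\qquad A^\delta=\{x:\operatorname{dist}_\infty(x,A)<\delta\}.$$
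Let $Q=(-\frac12,\frac12)^n$. For a unit vector $\nu$, let $Q^\nu=Q^{-\nu}$ be a rotation of $Q$ with a face orthogonal to $\nu$, and let $Q^\nu_\rho(x)=x+\rho Q^\nu$.

A *field* is a map $u:\varepsilon\mathbb Z^n\to\mathbb R^d$, identified with the function equal to $u(i)$ on each cell $i+[0,\varepsilon)^n$. Write
$$D^\xi u(x)=\frac{u(x+\varepsilon\xi)-u(x)}{\varepsilon|\xi|},\qquad |\nabla_\varepsilon u|=\max_k|D^{e_k}u|.$$
Each site $i\in Z_\varepsilon(\Omega)$ has an energy $\phi_i(u)=\phi_i^\varepsilon(u)\in[0,\infty)$, depending only on $u|_{Z_\varepsilon(\Omega)}$. For $A\subset\mathbb R^n$ set
$$F_\varepsilon(u,A)=\sum_{i\in Z_\varepsilon(A\cap\Omega)}\varepsilon^n\phi_i(u),$$
with $F_\varepsilon=+\infty$ on elements of $L^1(\Omega)$ that are not fields. All Γ-limits are taken in $L^1(\Omega)$.

In [BBC], fields are defined only on $Z_\varepsilon(\Omega)$. This gives the same Γ-limits, since the other sites do not affect the energy and their cells cover a vanishing part of $\Omega$.

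We assume the following, with constants $c_1,c_2>0$.

**(A1)** $\phi_i(\Phi\circ u)\le\phi_i(u)$ for every 1-Lipschitz $\Phi:\mathbb R^d\to\mathbb R^d$.

**(A2)** $\phi_i(0)\le c_1$. If all $i+\varepsilon e_k$ lie in $\Omega$, then $\phi_i(u)\ge c_2\min\{|\nabla_\varepsilon u|^p(i),1/\varepsilon\}$.

**(A3)** There are numbers $c^{j,\xi}_{\varepsilon,\alpha}\ge0$, for integers $\alpha\ge1$ and $j,\xi\in\mathbb Z^n$ with $\xi\neq0$, with the following property. If $u=v$ at all sites $l$ with $|l-i|_\infty\le\varepsilon\alpha/2$, then
$$\phi_i(u)\le\phi_i(v)+\sum_{j,\xi}c^{j,\xi}_{\varepsilon,\alpha}\min\Big\{|D^\xi u(i+\varepsilon j)|^p,\ \frac{1+|(u-v)(i+\varepsilon j+\varepsilon\xi)|}{\varepsilon}\Big\}.$$
The sums $a_\alpha=\sum_{j,\xi}c^{j,\xi}_{\varepsilon,\alpha}$ satisfy
$$\limsup_{\varepsilon\to0}\sum_\alpha a_\alpha<\infty,\qquad \lim_{\varepsilon\to0}\sum_{\alpha>\delta/\varepsilon}a_\alpha=0\quad\text{for every }\delta>0.$$

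These conditions follow from hypotheses (H1)–(H6) of [BBC]. Indeed, (A1) follows from (H2), (A2) from (H3) and (H4), and (A3) from (H5).

### The main theorem

Let $u_{M,x}(y)=M(y-x)$ and $u^\nu_{\zeta,x}(y)=\zeta\chi_{\{(y-x)\cdot\nu\ge0\}}$.

**Theorem A.** *Assume (A1)–(A3). Every sequence $\varepsilon\to0$ has a subsequence along which, for every Lipschitz open set $A\subset\Omega$, including $A=\Omega$, the functionals $F_\varepsilon(\cdot,A)$ Γ-converge on $L^1(\Omega)$ to*
$$F(u,A)=\int_Af(x,\nabla u)\,dx+\int_{S_u\cap A}g(x,[u],\nu_u)\,d\mathcal H^{n-1}\tag{1}$$
*if $u|_A\in GSBV^p(A)$, and to $+\infty$ otherwise. For $x\in\Omega$ the densities are*
$$f(x,M)=\limsup_{\rho\to0}\frac{\mathbf m(u_{M,x},Q^\nu_\rho(x))}{\rho^n},\qquad g(x,\zeta,\nu)=\limsup_{\rho\to0}\frac{\mathbf m(u^\nu_{\zeta,x},Q^\nu_\rho(x))}{\rho^{n-1}},\tag{2}$$
*where any fixed $\nu$ may be used for $f$, and*
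$$\mathbf m(\bar u,A)=\inf\{F(u,A):u\in SBV^p(A),\ u=\bar u\text{ near }\partial A\}.$$
*Moreover, $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)$.*

### Previous results and what is new

For limits on Sobolev spaces, results of this type are due to Alicandro and Cicalese [AC] for pair interactions and to Braides and Kreutz [BK] for multi-body interactions. Ruf [R] obtained free-discontinuity limits for a class of finite-range energies. Under (H1)–(H6), Theorem A is the main theorem of Bach, Braides and Cicalese [BBC, Theorem 3.1], and theirs is the only earlier proof I know. A recent continuum analogue for pair interactions [BDSTV] assumes an upper bound by a truncated energy plus a total variation term.

The new ingredient is Lemma 1, which *derives* a local bound of that kind from (A3). It removes the following parts of the proof in [BBC]:

- hypothesis (H6), which controls the energy of $\varphi u+(1-\varphi)v$, and the two-stage gluing built on it;
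- the density theorem, the triangulation and the case analysis near its faces in the upper bound;
- the counting of sites by their distance from Lipschitz boundaries;
- the extension of the energies to a larger domain.

What remains is De Giorgi's localization method. As in [BBC], it ends with the continuum representation theorem of [BFLM]. No result on lattice energies is quoted.

Theorem A is proved in Sections 3–5. Section 6 reproves the homogenization theorem [BBC, Theorem 4.3], without the homogenization theorem of [BK] or the equi-integrability lemma of [R].

## 2. Standard facts

Let $\tau_k$ be the projection of $\mathbb R^d$ onto $[-k,k]^d$, and put
$$MS(u,A)=\int_A|\nabla u|^p\,dx+\mathcal H^{n-1}(S_u\cap A),\qquad \mu_u(A)=|A|+MS(u,A)+|Du|(A).$$
Besides slicing of $SBV$ functions [AFP, §3.11], we use the following facts.

**(F1)** [DM] On a separable metric space, every sequence of functionals has a Γ-convergent subsequence, and upper and lower Γ-limits are lower semicontinuous. An increasing function of open sets that vanishes on $\emptyset$ and is inner regular, subadditive, and superadditive on disjoint sets extends to a Borel measure (De Giorgi–Letta).

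**(F2)** (Ambrosio; [AFP, Theorems 4.7, 4.8]) Let $U$ be bounded and open. If $u_j\in SBV^p(U)$, $u_j\to u$ in $L^1(U)$, and $\|u_j\|_\infty+MS(u_j,U)$ is bounded, then $u\in SBV^p(U)$ and $MS(u,U)\le\liminf MS(u_j,U)$.

**(F3)** ([AFP, §4.5], [DFT, §2]) For bounded open $A$, we have $u\in GSBV^p(A)$ if and only if all $\tau_ku$ lie in $SBV^p(A)$ and $\sup_kMS(\tau_ku,A)<\infty$. In that case, up to null sets:

- $\nabla\tau_ku(x)$ is $\nabla u(x)$ with some rows replaced by zero, and equals $\nabla u(x)$ for large $k$;
- $S_{\tau_ku}\subset S_u$, and $(\tau_ku)^\pm=\tau_k(u^\pm)$ on $S_u$.

**(F4)** (Extension by local reflection) If $A$ is bounded and Lipschitz, every bounded $u\in SBV^p(A)$ has a bounded extension $v\in SBV^p(\mathbb R^n)$ with $\mu_v(\partial A)=0$.

**(F5)** [BFLM, Theorem 1] Let $G(u,A)$ be defined for $u\in SBV^p(\Omega)$ and open $A\subset\Omega$. Suppose that $G(u,\cdot)$ is the restriction of a Radon measure. Suppose that $G(\cdot,A)$ depends only on $u|_A$, is $L^1(A)$-lower semicontinuous, and is invariant under adding constants. Suppose finally that
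$$C^{-1}\Big(MS(u,A)+\int_{S_u\cap A}|[u]|\,d\mathcal H^{n-1}\Big)\le G(u,A)\le C\mu_u(A).$$
Then $G$ has the form (1), with densities given by (2) with $G$ in place of $F$. The hypotheses are invariant under rotation of coordinates, so any fixed orientation of the cubes may be used for $f$.

Below, $\varepsilon$ is always sufficiently small. A sequence of fields is called *bounded* if $\sup_\varepsilon\|u_\varepsilon\|_\infty<\infty$.

## 3. The key estimate

Define a nearest-neighbour energy by
$$h_i(u)=1+|\nabla_\varepsilon u|(i)+\min\{|\nabla_\varepsilon u|^p(i),1/\varepsilon\},\qquad H_\varepsilon(u,A)=\sum_{i\in Z_\varepsilon(A)}\varepsilon^nh_i(u).$$
For $0\le t\le2R/\varepsilon$ we have $t\le1+(1+2R)\min\{t^p,1/\varepsilon\}$. Hence (A2) gives
$$H_\varepsilon(u,U)\le C_R\big(1+F_\varepsilon(u,U)\big)\qquad\text{if }|u|\le R\text{ and }U\Subset\Omega.\tag{3}$$

**Lemma 1.** *Let $R,\delta>0$. Uniformly over sets $A\subset\mathbb R^n$ and fields with $|u|,|v|\le R$, as $\varepsilon\to0$:*

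*(a) if $u=v$ on $Z_\varepsilon(A^\delta)$, then $F_\varepsilon(u,A)\le F_\varepsilon(v,A)+o(1)$;*

*(b) $F_\varepsilon(u,A)\le C\,H_\varepsilon(u,A^\delta)+o(1)$, with $C$ independent of $R$ and $\delta$.*

*Proof.* For $m\ge0$, let $\alpha_m$ minimize $a_\alpha$ over $2^m\le\alpha<2^{m+1}$, and put $\beta_m=a_{\alpha_m}$. Choose $N$ with $\delta/2<\varepsilon2^N\le\delta$. By (A3),
$$\sum_m2^m\beta_m\le\sum_\alpha a_\alpha\le C,\qquad \frac{\beta_N}\varepsilon\le\frac2\delta\,2^N\beta_N\le\frac2\delta\sum_{\alpha>\delta/(2\varepsilon)}a_\alpha\to0.\tag{4}$$
Let $B_m=\{l\in\mathbb Z^n:|l|_\infty<2^m\}$. Then (A3) with $\alpha=\alpha_m$ applies to fields that agree on $i+\varepsilon B_m$. In particular,
$$\phi_i(u)\le\phi_i(v)+(1+2R)\beta_N/\varepsilon\qquad\text{if }u=v\text{ on }i+\varepsilon B_N.\tag{5}$$
Multiplying by $\varepsilon^n$ and summing over $i$ proves (a).

For (b), fix $i$. Let $\pi_m:\mathbb Z^n\to B_m$ be the coordinatewise projection, and define
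$$u_m(i+\varepsilon l)=u(i+\varepsilon\pi_ml).$$
The field $u_0$ is constant, so $\phi_i(u_0)\le c_1$ by (A1) and (A2). By (5), $\phi_i(u)\le\phi_i(u_N)+o(1)$. Since $u_{m+1}=u_m$ on $i+\varepsilon B_m$, we can estimate $\phi_i(u_{m+1})-\phi_i(u_m)$ by (A3) with $\alpha=\alpha_m$.

Consider the term $(j,\xi)$ in that estimate. Fix, independently of $i$, shortest lattice paths
$$P\ \text{ from }\pi_{m+1}j\text{ to }\pi_{m+1}(j+\xi),\qquad P'\ \text{ from }\pi_{m+1}(j+\xi)\text{ to }\pi_m(j+\xi).$$
Both lie in $B_{m+1}$, and each has at most $n2^{m+2}$ edges. Also, $P$ has at most $|\xi|_1\le\sqrt n|\xi|$ edges. List each edge $\{q,q+e_k\}$ by its endpoint $q$, with multiplicity, and put $t_q=|\nabla_\varepsilon u|(i+\varepsilon q)$. The triangle inequality gives
$$|D^\xi u_{m+1}(i+\varepsilon j)|\le\sqrt n\max_{q\in P}t_q,\qquad \frac{|(u_{m+1}-u_m)(i+\varepsilon j+\varepsilon\xi)|}\varepsilon\le\sum_{q\in P'}t_q,$$
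where an empty maximum is zero. Since $\min\{X,\varepsilon^{-1}+Y\}\le\min\{X,\varepsilon^{-1}\}+Y$ for $Y\ge0$, we obtain
$$\phi_i(u_{m+1})-\phi_i(u_m)\le n^{p/2}\sum_{j,\xi}c^{j,\xi}_{\varepsilon,\alpha_m}\sum_{q\in P\sqcup P'}h_{i+\varepsilon q}(u).$$
Multiply by $\varepsilon^n$ and sum over $m<N$ and $i\in Z_\varepsilon(A\cap\Omega)$. As $\varepsilon|q|_\infty<\delta$, each $q$ contributes at most $H_\varepsilon(u,A^\delta)$. Therefore
$$F_\varepsilon(u,A)\le\Big(c_1+8n^{1+p/2}\sum_m2^m\beta_m\Big)H_\varepsilon(u,A^\delta)+o(1),$$
and (4) proves (b). ∎

## 4. Gluing and growth bounds

Lemma 1 lets us apply De Giorgi's averaging over cut-off functions directly.

**Lemma 2.** *Let $A'\Subset A\Subset\Omega$ and $B'\Subset B\subset\mathbb R^n$ be open. Let $u_\varepsilon,v_\varepsilon$ be bounded sequences with $u_\varepsilon-v_\varepsilon\to0$ in $L^1(A\cap B)$, and let $\eta>0$. There are $\varphi_\varepsilon:\varepsilon\mathbb Z^n\to[0,1]$, vanishing outside $A$, such that $w_\varepsilon=\varphi_\varepsilon u_\varepsilon+(1-\varphi_\varepsilon)v_\varepsilon$ satisfies*
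$$\limsup F_\varepsilon(w_\varepsilon,A'\cup B')\le\limsup F_\varepsilon(u_\varepsilon,A)+\limsup F_\varepsilon(v_\varepsilon,B)+\eta.$$

*Proof.* We may assume that the right side is finite. By (3), $H_\varepsilon(u_\varepsilon,A\cap B)+H_\varepsilon(v_\varepsilon,A\cap B)\le C_0$ for some $C_0$.

Fix $J\in\mathbb N$, and then $\delta>0$ with $(A')^{5J\delta}\Subset A$ and $(B')^\delta\Subset B$. Put $s=\operatorname{dist}_\infty(\cdot,A')/\delta$. For $0\le l<J$, define
$$\varphi_l=\min\{1,(5l+3-s)_+\},\quad w_l=\varphi_lu_\varepsilon+(1-\varphi_l)v_\varepsilon,\quad Y_l=B'\cap\{5l+1<s<5l+4\}.$$
The sets $Y_l^\delta$ are disjoint and compactly contained in $A\cap B$. Split $A'\cup B'$ into $Y_l$ and the parts where $s\le5l+1$ and $s\ge5l+4$. Lemma 1(b) on $Y_l$ and Lemma 1(a) on the other two parts give
$$F_\varepsilon(w_l,A'\cup B')\le F_\varepsilon(u_\varepsilon,A)+F_\varepsilon(v_\varepsilon,B)+CH_\varepsilon(w_l,Y_l^\delta)+o(1).$$
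The discrete product rule gives $|\nabla_\varepsilon w_l|\le|\nabla_\varepsilon u_\varepsilon|+|\nabla_\varepsilon v_\varepsilon|+|u_\varepsilon-v_\varepsilon|/\delta$. Hence
$$h_i(w_l)\le C\big(h_i(u_\varepsilon)+h_i(v_\varepsilon)+\delta^{-p}|u_\varepsilon-v_\varepsilon|^p(i)\big).$$
By boundedness, $u_\varepsilon-v_\varepsilon\to0$ in $L^p(A\cap B)$, so $\sum_lH_\varepsilon(w_l,Y_l^\delta)\le CC_0+o(1)$. Choose $l=l(\varepsilon)$ giving the smallest term. The error is then at most $CC_0/J+o(1)$, and we take $J$ large. ∎

The averaging over lattice shifts in part (b) below is an idea from the finite-difference approximation of the Mumford–Shah functional [G, Ch].

**Lemma 3.** *(a) Let $U\Subset V\Subset\Omega$ be open. Let $u_\varepsilon\to u$ in $L^1(\Omega)$ be a bounded sequence with $\ell=\liminf F_\varepsilon(u_\varepsilon,V)<\infty$. Then $u\in SBV^p(U)$ and $MS(u,U)\le C\ell$.*

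*(b) Let $v\in SBV^p(\mathbb R^n)$ be bounded, and let $B\Subset B_1$ be bounded open sets. There is a bounded sequence $v_\varepsilon\to v$ in $L^1$ with $\limsup F_\varepsilon(v_\varepsilon,B)\le C\mu_v(B_1)$.*

*The constants do not depend on the functions or the sets.*

*Proof.* (a) Pass to a subsequence realizing $\ell$. Call a site *broken* if $|\nabla_\varepsilon u_\varepsilon|^p>1/\varepsilon$ there. By (A2), $V$ contains at most $C\varepsilon^{1-n}F_\varepsilon(u_\varepsilon,V)$ broken sites.

Let $\hat u_\varepsilon$ be zero on cells with a broken vertex, and the multilinear interpolation of $u_\varepsilon$ on all other cells. It jumps only on faces of cells of the first kind. Thus (A2) gives $MS(\hat u_\varepsilon,U)\le CF_\varepsilon(u_\varepsilon,V)$. Cells of the first kind occupy volume $O(\varepsilon)$ in $U$, and on the others $|\hat u_\varepsilon-u_\varepsilon|\le n\varepsilon^{1-1/p}$. So $\hat u_\varepsilon\to u$ in $L^1(U)$, and (F2) applies.

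(b) Choose $\delta$ with $B^{3\delta}\subset B_1$, and a bounded Borel representative of $v$. For $y\in[0,1)^n$, define the field $v^y_\varepsilon(i)=v(i+\varepsilon y)$. Then
$$\int H_\varepsilon(v_\varepsilon^y,B^\delta)\,dy\le\sum_k\int_{B^{2\delta}}\Big(1+|D^{e_k}v|+\min\{|D^{e_k}v|^p,1/\varepsilon\}\Big)dx\le C\mu_v(B_1).$$
To see the last inequality, note first that $\int_{B^{2\delta}}|D^{e_k}v|\le|Dv|(B_1)$. Next, the points $x\in B^{2\delta}$ whose segment $[x,x+\varepsilon e_k]$ meets $S_v$ have measure at most $\varepsilon\mathcal H^{n-1}(S_v\cap B_1)$. At almost every other point, slicing and Jensen's inequality give $|D^{e_k}v(x)|^p\le\int_0^1|\nabla v(x+t\varepsilon e_k)|^p\,dt$.

We also have
$$\int\|v_\varepsilon^y-v\|_{L^1}\,dy\le2^n\sup_{|z|_\infty\le\varepsilon}\|v(\cdot+z)-v\|_{L^1}\to0.$$
By Markov's inequality, some $y=y(\varepsilon)$ makes both $H_\varepsilon(v^y_\varepsilon,B^\delta)$ and $\|v_\varepsilon^y-v\|_{L^1}$ at most three times their means. Apply Lemma 1(b). ∎

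## 5. Proof of Theorem A

**Step 1: the subsequence.** Let $F'$ and $F''$ denote the lower and upper Γ-limits. By (F1) and diagonalization, choose a subsequence such that $F'(\cdot,U)=F''(\cdot,U)$ for every finite union $U\Subset\Omega$ of open rational boxes. For open $A\subset\Omega$, define
$$F(u,A)=\sup_{U\Subset A}F'(u,U)=\sup_{U\Subset A}F''(u,U).$$
Then $F\le F'\le F''$, and all three are lower semicontinuous in $u$. As a set function, $F$ is increasing, inner regular, and superadditive on disjoint sets.

Let $G$ be any of $F,F',F''$. By (A1) and lower semicontinuity,
$$G(\Phi\circ u,A)\le G(u,A)\ \text{ for 1-Lipschitz }\Phi,\qquad G(\tau_ku,A)\to G(u,A).\tag{6}$$
In particular, $G$ is invariant under adding constants. If $u$ is bounded, (A1) also lets us truncate approximating sequences, so we take them bounded.

**Step 2: locality.** We claim that
$$F''(u,A)=F''(v,A)\qquad\text{if }u=v\text{ a.e. in }A^\delta\cap\Omega\text{ for some }\delta>0.\tag{7}$$
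By (6), we may assume that $u$ and $v$ are bounded. Take a recovery sequence for $F''(v,A)$. At sites outside $A^{\delta/2}$, replace it by any bounded sequence converging to $u$. The resulting sequence converges to $u$, so Lemma 1(a) gives $F''(u,A)\le F''(v,A)$. Symmetry proves (7).

Consequently, $F(u,A)$ depends only on $u|_A$, and it is lower semicontinuous in $L^1(A)$.

**Step 3: the lower bound.** If $F(u,A)<\infty$, then
$$u\in GSBV^p(A)\quad\text{and}\quad MS(u,A)\le CF(u,A).\tag{8}$$
For bounded $u$, this follows from Lemma 3(a) by letting $U\uparrow A$, and then $u\in SBV^p(A)$. The general case follows from (6) and (F3).

**Step 4: Γ-convergence on Lipschitz sets.** Let $A\subset\Omega$ be Lipschitz, and let $u$ be bounded with $u|_A\in SBV^p(A)$. Let $v$ extend $u|_A$ as in (F4). The functions equal to $v$ on $A^\delta$ and to $u$ elsewhere converge to $u$ as $\delta\to0$. Lower semicontinuity, (7) and Lemma 3(b) therefore give
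$$F''(u,A)\le F''(v,A)\le C\mu_v(\overline A)=C\mu_u(A).\tag{9}$$

Now put $B'=(\partial A)^\delta$ and $B=(\partial A)^{2\delta}$, and choose open sets with $A\setminus B'\subset U'\Subset U\Subset A$. Use Lemma 2 to glue a recovery sequence for $F''(v,U)$ to the sequence given by Lemma 3(b) for $B$. This yields
$$F''(v,A)\le F''(v,U)+C\mu_v((\partial A)^{3\delta})\le F(u,A)+C\mu_v((\partial A)^{3\delta}).$$
Let $\delta\to0$. Since $\mu_v(\partial A)=0$, we get $F''(u,A)\le F(u,A)$.

For all other bounded $u$, Step 3 gives $F(u,A)=\infty$. Thus, by (6),
$$F'(\cdot,A)=F''(\cdot,A)=F(\cdot,A)\quad\text{on }L^1(\Omega).$$
Exhausting a general open set by Lipschitz sets, we also obtain from (9) and (6) that
$$F(u,A)\le C\mu_u(A)\qquad\text{for }u\in SBV^p(\Omega)\text{ and open }A\subset\Omega.\tag{10}$$

**Step 5: the measure property.** Given $U\Subset A\cup B$, choose $A'\Subset A''\Subset A$ and $B'\Subset B''\Subset B$ with $U\subset A'\cup B'$. For bounded $u$, Lemma 2 gives
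$$F''(u,U)\le F''(u,A'')+F''(u,B'')\le F(u,A)+F(u,B).$$
Hence $F(u,\cdot)$ is subadditive, and by (6) this holds for all $u$. By (F1) and (10), $F(u,\cdot)$ is the restriction of a finite Borel measure whenever $u\in SBV^p(\Omega)$.

**Step 6: representation on $SBV^p$.** We use a variant of the perturbation argument of [CDSZ, BBC]. For $0<\sigma\le1$, set
$$F^\sigma(u,A)=F(u,A)+\sigma|Du|(A).$$
Total variation is lower semicontinuous, so Steps 1–5 show that (F5) applies to $F^\sigma$. Let $\mathbf m^\sigma,f^\sigma,g^\sigma$ be the corresponding infima and densities.

Consider either problem in (2), on a cube $A$ of side $\rho\le1$. By (6), we may truncate its competitors at a level depending only on $M$ or $\zeta$. For such competitors, (8) gives $|Du|(A)\le\rho^n+C'F(u,A)$, with $C'$ independent of $\rho$. Hence
$$\mathbf m\le\mathbf m^\sigma\le(1+C'\sigma)\mathbf m+\sigma\rho^n.$$
It follows that $f^\sigma\downarrow f$ and $g^\sigma\downarrow g$ pointwise, with $f,g$ given by (2). Dominated convergence proves (1) for $u\in SBV^p(\Omega)$. The symmetry of $g$ follows from $u^{-\nu}_{-\zeta,x}=u^\nu_{\zeta,x}-\zeta$ a.e.

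**Step 7: representation on $GSBV^p$.** Let $A$ be Lipschitz and let $u\in L^1(\Omega)$ with $u|_A\in GSBV^p(A)$. By (F4) and locality, (1) holds for each $\tau_ku$.

For a linear contraction $\Phi$, (6) gives $\mathbf m(\Phi\bar u,\cdot)\le\mathbf m(\bar u,\cdot)$. Therefore
$$f(x,\Phi M)\le f(x,M),\qquad g(x,\zeta',\nu)\le g(x,\zeta,\nu)\quad\text{if }|\zeta'|\le|\zeta|.$$
By (F3), the integrands for $\tau_ku$ are bounded by those for $u$, and at almost every point they equal them for large $k$. Fatou's lemma shows that the integrals converge, whether the limit is finite or not. Together with (6), this proves (1) for $u$. ∎

## 6. Homogenization

We keep (A1)–(A3) and add the periodicity and scale-separation hypotheses of [BBC, §4].

Fix $K,L\in\mathbb N$ and put $\Sigma=Z_1(LQ)$. Suppose that at sites $\varepsilon i\in\Omega$ with $\operatorname{dist}_\infty(\varepsilon i,\partial\Omega)>\varepsilon L$,
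$$\phi_{\varepsilon i}(u)=W_i^\varepsilon(u(\varepsilon\,\cdot)).$$
Here $W_i^\varepsilon(z)$ is defined for $i\in\mathbb Z^n$ and $z:\mathbb Z^n\to\mathbb R^d$. It depends only on the values of $z$ on the *stencil* $i+\Sigma$, and $W^\varepsilon_{i+q}(z(\cdot-q))=W_i^\varepsilon(z)$ for $q\in K\mathbb Z^n$.

Put $o_i(z)=\sum_{l\in\Sigma}|z(i+l)-z(i)|$. Assume that there are $\psi_i^b,\psi_i^s\ge0$ with the following properties.

**(P1)** For each $\Lambda$, $W_i^\varepsilon(\varepsilon z)\to\psi_i^b(z)$ uniformly over $i,z$ with $o_i(z)\le\Lambda$.

**(P2)** For each $\eta>0$ there is $\Lambda\ge1$ such that, for small $\varepsilon$, $|\varepsilon W_i^\varepsilon(z)-\psi_i^s(z)|\le\eta$ whenever $o_i(z)=0$ or $o_i(z)\ge\Lambda\varepsilon^{1-1/p}$.

**(P3)** $|\psi_i^s(z)-\psi_i^s(z')|\le C\|z-z'\|_\infty$ whenever $o_i(z),o_i(z')>0$.

We treat the bulk and surface cases together, using this notation:

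| | datum $\bar z(x)$ | $\kappa$ | $V$ | $\psi_i$ | $\psi_i^\varepsilon(z)$ |
|---|---|---|---|---|---|
| bulk, with $Q^\nu=Q$ | $Mx$ | $n$ | $\mathbb R^n$ | $\psi_i^b$ | $W_i^\varepsilon(\varepsilon z)$ |
| surface | $\zeta\chi_{\{x\cdot\nu\ge0\}}$ | $n-1$ | $\nu^\perp$ | $\psi_i^s$ | $\varepsilon W_i^\varepsilon(z)$ |

Call $z$ *$T$-admissible* if $z(i)=\bar z(i)$ whenever $\operatorname{dist}(i,\mathbb R^n\setminus TQ^\nu)<\sqrt nL$. Put
$$E_T(z)=T^{-\kappa}\sum_{i\in Z_1(TQ^\nu)}\psi_i(z),\qquad\gamma_T=\inf\{E_T(z):z\text{ is }T\text{-admissible}\}.$$

**Theorem B.** *The limit $\gamma=\lim_{T\to\infty}\gamma_T$ exists in both cases. Call it $f_{\rm hom}(M)$ and $g_{\rm hom}(\zeta,\nu)$ respectively. The whole family $F_\varepsilon(\cdot,\Omega)$ Γ-converges to the functional of Theorem A with densities $f_{\rm hom}$ and $g_{\rm hom}$.*

As in [BDV, R, BBC], we use Lipschitz truncation for the bulk term and quantization for the surface term. Choosing the truncation level by pigeonholing, as in [DMS], makes equi-integrability unnecessary.

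*Proof.* Constants may now depend on $M$ or $\zeta$. By periodicity, we may study $W_i^\varepsilon$ at an interior site. Replace $z$ by $z(i)$ outside the stencil, and compare with the constant $z(i)$ using (A3) with $\alpha=1$. Together with (A2), this gives
$$c_2\min\Big\{\frac{|\nabla_1z|^p(i)}{\varepsilon^p},\frac1\varepsilon\Big\}\le W_i^\varepsilon(z)\le c_1+C\min\Big\{\frac{o_i(z)^p}{\varepsilon^p},\frac{1+o_i(z)}\varepsilon\Big\}.\tag{11}$$
As pointwise limits, the $\psi_i$ are periodic, depend only on the stencil, and are invariant under adding constants. They also satisfy
$$\psi_i^b\le C(1+o_i^p),\qquad\psi_i^s\le C(1+o_i),\qquad\psi_i^s=0\ \text{ if }o_i=0.\tag{12}$$

Take a subsequence as in Theorem A. Fix $x\in\Omega$ and $\rho\le1$ with $Q^\nu_{2\rho}(x)\Subset\Omega$. Put
$$A=Q_\rho^\nu(x),\qquad\bar u=\bar z(\cdot-x),\qquad m_\rho=\rho^{-\kappa}\mathbf m(\bar u,A).$$
It suffices to show that $\gamma$ exists and that $m_\rho\to\gamma$ as $\rho\to0$. By (2), all these subsequences then have the same Γ-limit.

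Choose $x_\varepsilon\in\varepsilon K\mathbb Z^n$ with $x_\varepsilon\to x$. Let $I_\varepsilon z$ be the field whose value at $x_\varepsilon+\varepsilon i$ is $\varepsilon z(i)$ in the bulk case and $z(i)$ in the surface case. With $S=\rho/\varepsilon$,
$$E^\varepsilon(z):=S^{-\kappa}\sum_{i\in Z_1(SQ^\nu)}\psi_i^\varepsilon(z)=\rho^{-\kappa}F_\varepsilon(I_\varepsilon z,Q^\nu_\rho(x_\varepsilon)).$$

**Step 1: existence of $\gamma$ and the upper bound.** Let $T$ be large, let $z$ be $T$-admissible, and let $S\gg T$ be arbitrary. Take a square grid in $V$, aligned with $Q^\nu$, of spacing $T+2\sqrt nK$. Move each grid point to a nearest point $q\in K\mathbb Z^n$. The cubes $q+TQ^\nu$ have disjoint projections onto $V$.

Retain the cubes at distance at least $\sqrt nL$ from $\mathbb R^n\setminus SQ^\nu$. There are at most $(S/T)^\kappa$ of them. On each, put $z_S=z(\cdot-q)$, adding $Mq$ in the bulk case. Put $z_S=\bar z$ elsewhere. Then $z_S$ is $S$-admissible.

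A stencil not contained in a retained cube meets these cubes only in their boundary layers. On such a stencil, $z_S=\bar z$ in the bulk case. In the surface case $z_S$ takes values in $\{0,\zeta\}$ there, and it is constant unless $\operatorname{dist}(i,V)\le C$.

Each such site therefore costs at most $C$. Those with nonzero cost lie within distance $C$ of the faces of the grid, or within distance $C$ of $V$ and $CT$ of $\partial(SQ^\nu)$. They number at most $CS^\kappa/T+o(S^\kappa)$. Hence
$$\limsup_{S\to\infty}E_S(z_S)\le E_T(z)+C/T.\tag{13}$$
Thus $\limsup_S\gamma_S\le\gamma_T+C/T$, and $\gamma$ exists and is finite.

Now take $S=\rho/\varepsilon$, so that $I_\varepsilon z_S\to\bar u$ in $L^1(\Omega)$. We claim that
$$E^\varepsilon(z_S)\le E_S(z_S)+C\rho+o(1).$$
In the bulk case, $o_i(z_S)$ is bounded independently of $S$, so this follows from (P1). In the surface case, $z_S$ takes values in a fixed finite set. Hence (P2) applies at the $O(S^{n-1})$ sites with $o_i(z_S)>0$, with an error tending to zero uniformly. Every other site costs at most $c_1\varepsilon$ by (11). This proves the claim.

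Every $U\Subset A$ eventually lies in $Q_\rho^\nu(x_\varepsilon)$. Using (13), minimizing over $z$ and letting $T\to\infty$, we get
$$m_\rho\le\rho^{-\kappa}F(\bar u,A)\le\gamma+C\rho.\tag{14}$$

**Step 2: boundary values.** Choose $k$ bounding $|\bar u|$ and $|I_\varepsilon\bar z|$ on $Q^\nu_{2\rho}(x)$. We may take $k=C\rho$ in the bulk case and $k=C$ in the surface case. Let $u$ be an almost optimal competitor for $\mathbf m(\bar u,A)$, extended by $\bar u$ and truncated by $\tau_k$.

Take $B',B,U',U$ as in Step 4 of Section 5, with $\delta$ so small that $u=\bar u$ on $B$. Use Lemma 2 to glue a recovery sequence for $F''(u,U)$, truncated by $\tau_k$, to $\tau_kI_\varepsilon\bar z$. By (11), the latter has energy at most $C\delta+o(1)$ in $B$.

The glued field equals $I_\varepsilon\bar z$ at the sites of $Q^\nu_{2\rho}(x)\setminus U$, and $U'\cup B'$ eventually contains $Q^\nu_\rho(x_\varepsilon)$. Take $\delta$ and the other errors small, rescale, and extend by $\bar z$. For small $\varepsilon$ we obtain an $S$-admissible $z$ with
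$$E^\varepsilon(z)\le m_\rho+\rho\le C.\tag{15}$$
Moreover, $|z-\bar z|\le CS$ in the bulk case and $|z|\le C$ in the surface case.

**Step 3: the bulk lower bound.** The function $y=z-\bar z$ vanishes outside $D=(S-2\sqrt nL)\overline Q$. Write $|\nabla_1y|=t+t'$, where $t'$ is its restriction to the sites with $|\nabla_1z|^p>1/\varepsilon$. By (11) and (15), there are at most $C\varepsilon S^n$ such sites, and
$$\sum t^p\le CS^n,\qquad\sum t'\le CS\cdot\varepsilon S^n=C\rho S^n.$$
Let $\mathcal M$ be the centred maximal operator over lattice cubes. Its strong $\ell^p$ and weak $\ell^1$ bounds give
$$\sum_{m\ge1}2^{mp}\,\#\{\mathcal Mt>2^m\}\le CS^n,\qquad\lambda\,\#\{\mathcal Mt'>\lambda\}\le C\rho S^n.$$
Fix $J\in\mathbb N$. For some $\lambda\in\{2,4,\dots,2^J\}$, the set $X=\{\mathcal M|\nabla_1y|>2\lambda\}$ therefore satisfies
$$\lambda^p\,\#X\le C(1/J+2^{Jp}\rho)S^n.\tag{16}$$

We check that $y$ is $C\lambda$-Lipschitz outside $X\cap D$. If $i\notin X$, Poincaré's inequality on concentric cubes of dyadic radii shows that the mean of $|y-y(i)|$ over the lattice cube of radius $r$ about $i$ is at most $C\lambda r$. Let $j\notin X\cap D$ and $r=|i-j|_\infty$. The cube of radius $r$ about $j$ lies in the cube of radius $2r$ about $i$.

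- If $j\notin X$, averaging the triangle inequality over the smaller cube gives $|y(i)-y(j)|\le C\lambda r$.
- If $j\notin D$, then $y=0=y(j)$ on at least half of the smaller cube, and the same bound follows.

Pairs of points outside $D$ need no estimate. So this restriction of $y$ extends, componentwise, to a $C\lambda$-Lipschitz map $y'$ on $\mathbb Z^n$.

The map $z'=\bar z+y'$ is $S$-admissible, and $o_i(z')\le C\lambda\le C2^J$. On stencils avoiding $X$ we have $z'=z$, so (P1) applies. There are at most $C\#X$ other sites, each costing at most $C\lambda^p$ by (12). Thus (15) and (16) give
$$\gamma_S\le E_S(z')\le m_\rho+\rho+C/J+C2^{Jp}\rho+o(1).$$
Let $\varepsilon\to0$, then $\rho\to0$, then $J\to\infty$. We obtain $\gamma\le\liminf_{\rho\to0}m_\rho$.

**Step 4: the surface lower bound.** Put $\theta=\varepsilon^{1-1/p}$. We have $o_i(z)\le C\max_{i+\Sigma}|\nabla_1z|$, and the stencils of sites in $SQ^\nu$ contain only $O(S^{n-1})$ sites outside it. Hence (11) and (15) give
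$$\sum_{i\in Z_1(SQ^\nu)}\min\{o_i(z)/\theta,1\}^p\le CS^{n-1}.$$
Fix $\eta\in(0,1)$, with $\sqrt d\,\eta<|\zeta|$ if $\zeta\ne0$, and take $\Lambda$ from (P2). Call $i\in Z_1(SQ^\nu)$ a *jump site* if $o_i(z)\ge\Lambda\theta$, and *regular* otherwise. There are at most $CS^{n-1}$ jump sites. By Hölder's inequality,
$$\sum_{i\text{ regular}}o_i(z)\le C\Lambda\theta\,S^{(n-1)/p}S^{n(1-1/p)}=C\Lambda\rho^{1-1/p}S^{n-1}.$$

Partition $\mathbb R^d$ by a uniformly randomly shifted grid of cubes of side $\eta$. Choose a representative point in each cube, including $0$ and $\zeta$ among the representatives. Let $z'(i)$ be the representative of the cube containing $z(i)$. Then $z'$ is $S$-admissible and $|z'-z|\le\sqrt d\,\eta$.

The probability that $o_i(z')>0$ is at most $Co_i(z)/\eta$. So, for some shift, at most $C\Lambda\eta^{-1}\rho^{1-1/p}S^{n-1}$ regular sites have $o_i(z')>0$. By (12), each of these costs at most $C$, and the other regular sites cost nothing.

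At a jump site, either $o_i(z')=0$ and the cost is zero, or (P3) and (P2) give $\psi_i^s(z')\le\psi_i^\varepsilon(z)+C\eta$. Therefore
$$\gamma_S\le E_S(z')\le m_\rho+\rho+C\eta+C\Lambda\eta^{-1}\rho^{1-1/p}.$$
Let $\varepsilon\to0$, then $\rho\to0$, then $\eta\to0$. Again $\gamma\le\liminf_{\rho\to0}m_\rho$. Together with (14), this proves $m_\rho\to\gamma$ in both cases. ∎
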